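\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\bs}{\backslash}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\PU}{PU}

\title{A short construction of one-cusped\\ complex hyperbolic $2$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Deraux and Stover that, for every odd $d \ge 1$, some minimal surface of general type with $c_1^2 = c_2 = 6d$ contains a smooth curve of genus one whose complement is a ball quotient of finite volume. The graphs of twelve automorphisms of one explicit curve give a ball quotient with twelve cusps, and a free action on a fourfold cover identifies all of the cusps. The method also applies when $d$ is a multiple of three or a power of four times an odd number.
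\end{abstract}

\section{Introduction}\label{sec:Intro}

The main result and earlier work on it are discussed in \S\ref{ssec:MainThm}. Its algebro-geometric form and the idea of the proof are in \S\ref{ssec:MainTech}, and \S\ref{ssec:Bound} records the consequence for nilmanifolds.

\subsection{The main result and its history}\label{ssec:MainThm}

The goal of this paper is a simple proof of the following theorem \cite[Thm.\ 1.1]{DerauxStover}. Throughout, the unit ball $\bbB^2 \subset \bbC^2$ has holomorphic sectional curvature $-1$.

\begin{thm}[Deraux--Stover]\label{thm:Main}
If $d$ is a positive odd integer, then $16 \pi^2 d$ is the volume of a complex hyperbolic $2$-manifold with exactly one cusp.
\end{thm}

Negatively curved locally symmetric manifolds with a single cusp are hard to find beyond real dimension three. Kolpakov and Martelli built real hyperbolic examples in dimension four \cite{KolpakovMartelli}, and Stover showed that arithmetic examples exist in only finitely many dimensions \cite{StoverCusp}. The first complex hyperbolic examples came from a computer search by Deraux \cite{Deraux}.

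Deraux and Stover then gave a proof that can be checked by hand, using a product-quotient surface of a type studied by Polizzi \cite{Polizzi}. They specify two subgroups of the $(2,3,12)$ triangle group by explicit words, find presentations with the Poincar\'e polygon theorem, and compute the intersection of the subgroups. The compactifying curve comes from the diagonal of the bidisk, and its smoothness is established by following its self-intersections through a tower of orbifold covers.

The proof below needs none of these steps, nor any of Polizzi's results. Its curves are sections of a fibration, so they are automatically smooth, and its only calculation in coordinates is to find the fixed points of a few monomial matrices. As in \cite{DerauxStover}, the metric is supplied by Kobayashi's uniformization theorem.

\subsection{The technical result}\label{ssec:MainTech}

Theorem \ref{thm:Main} will be deduced from the following statement, which is \cite[Thm.\ 1.2]{DerauxStover}.

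\begin{thm}[Deraux--Stover]\label{thm:MainTech}
Let $d$ be a positive odd integer. There exist a smooth projective surface $Z_d$, minimal and of general type, and a smooth connected curve $E_d \subset Z_d$ of genus one such that
\[
c_1^2(Z_d) = c_2(Z_d) = 6d, \qquad E_d^2 = -12 d,
\]
and $Z_d \ssm E_d$ is the quotient of $\bbB^2$ by a torsion-free lattice.
\end{thm}

The idea is to begin with many cusps and a group that permutes them. In \S\ref{sec:Construction} a surface $W$ is built that fibers over an elliptic curve $T$ and has twelve disjoint sections whose complement is a ball quotient. The alternating group $\frakA_4$ acts on $W$ and permutes the sections simply transitively, but its involutions have fixed points. After base change by multiplication by $2$ on $T$, the involutions can also be made to translate the base. The action is then free, and the quotient is $Z_1$. The remaining $Z_d$ are obtained in \S\ref{sec:Covers} as cyclic covers.

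\begin{rem}\label{rem:Credit}
Several ingredients have precedents. Hirzebruch produced a cusped ball quotient from graphs of endomorphisms in the square of an elliptic curve \cite{Hirzebruch}, and Stover produced a compact ball quotient orbifold from graphs of automorphisms in the square of a curve of genus two \cite[\S 3]{StoverProducts}. Di Cerbo and Stover identified cusps using a free automorphism that rotates one factor of a product and translates the other \cite{DiCerboStover}. The use of genus four and $\frakA_4$, as well as the passage from $Z_1$ to $Z_d$, comes from \cite{DerauxStover}. Indeed, $Z_1$ was found by analyzing the surface in that paper and is presumably isomorphic to it, though this is neither needed nor proved here. The contribution of this paper is the route through $W$.
\end{rem}

\subsection{Geometric bounding}\label{ssec:Bound}

In analogy with the flat case studied by Long and Reid \cite{LongReid}, a nilmanifold is said to \emph{bound geometrically} if it is the cusp cross-section of a one-cusped complex hyperbolic manifold. Theorem \ref{thm:MainTech} recovers the application given in \cite{DerauxStover}.

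\begin{thm}[Deraux--Stover]\label{thm:Bound}
If $d$ is a positive odd integer, then the circle bundle over the $2$-torus with Euler number $12d$ bounds geometrically.
\end{thm}

Small changes to the construction extend all three theorems to many even values of $d$; see Proposition \ref{prop:Even}.

\section{Background}\label{sec:Background}

A \emph{pair} $(X, D)$ consists of a smooth connected projective surface $X$ and a nonempty disjoint union $D \subset X$ of smooth curves of genus one. Write $e$ for the topological Euler characteristic, so that $c_2(X) = e(X) = e(X \ssm D)$.

Call $(X, D)$ a \emph{ball quotient pair} if $X \ssm D$ is biholomorphic to $\Gamma \bs \bbB^2$ for a torsion-free lattice $\Gamma < \PU(2,1)$. The cusps of $X \ssm D$ are then its ends, so they correspond to the components of $D$. The cross-section of the cusp at a component $S$ is the circle bundle over $S$ with Euler number $-S^2$ \cite[\S 4.2]{Holzapfel}. The Chern--Gauss--Bonnet formula (see \cite{HersonskyPaulin}) reads
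\begin{equation}\label{eq:Volume}
\mathrm{vol}(X \ssm D) = \frac{8 \pi^2}{3}\, c_2(X).
\end{equation}

The next result is the equality case of the logarithmic Bogomolov--Miyaoka--Yau inequality \cite{Kobayashi}, \cite[Thm.\ 3.1]{TianYau}.

\begin{thm}[Kobayashi]\label{thm:Kobayashi}
Let $(X, D)$ be a pair such that $(K_X + D) \cdot L > 0$ for every irreducible curve $L \not\subset D$ and
\[
(K_X + D)^2 = 3 c_2(X) > 0.
\]
Then $(X, D)$ is a ball quotient pair.
\end{thm}

By adjunction $K_X + D$ has degree zero on each component of $D$. The hypotheses therefore include the usual ones, namely that $K_X + D$ is nef and big and that no $(-2)$-curve misses $D$.

\begin{lem}\label{lem:Etale}
Let $(X, D)$ and $(X', D')$ be pairs, and let $p : X' \to X$ be an \'etale cover of degree $n$ with $D' = p^{-1}(D)$. Passing from $(X, D)$ to $(X', D')$ multiplies $c_1^2$, $c_2$, and $D^2$ by $n$. If one of $K_X$ and $K_{X'}$ is nef, then so is the other. If one of the pairs is a ball quotient pair, then so is the other.
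\end{lem}

\begin{proof}
The first two claims hold because $K_{X'} = p^* K_X$, $D' = p^* D$, and $e(X') = n\, e(X)$. For the last, $X \ssm D$ and $X' \ssm D'$ have the same universal cover. If this is $\bbB^2$, then both deck groups act by isometries, as do all biholomorphisms of $\bbB^2$, and the two volumes differ by the factor $n$.
\end{proof}

\section{Construction of the first example}\label{sec:Construction}

This section proves the case $d = 1$. A curve $C$ and its symmetries are introduced in \S\ref{ssec:Curve}, the twelve-cusped ball quotient is obtained from $C \times C$ in \S\ref{ssec:Product}, and its cusps are identified in \S\ref{ssec:Twist}.

\subsection{The curve of genus four}\label{ssec:Curve}

Let $\omega = e^{2 \pi i / 3}$, and define
\[
C = \big\{ (x_1 : x_2 : x_3 : y) \in \bbP^3 \ :\ x_1^2 + x_2^2 + x_3^2 = 0,\ \ x_1 x_2 x_3 = y^3 \big\}.
\]
The cubic $x_1 x_2 x_3$ has six simple zeros on the conic $x_1^2 + x_2^2 + x_3^2 = 0$. Hence $C$ is a cyclic triple cover of the conic, totally ramified at the six points of
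\[
P = C \cap \{y = 0\} = \big\{ (0 : 1 : \pm i : 0),\ (\pm i : 0 : 1 : 0),\ (1 : \pm i : 0 : 0) \big\}.
\]
In particular, $C$ is smooth and connected with $e(C) = -6$.

Let $V \cong (\bbZ/2)^2$ act on $C$ by changing the signs of an even number of the $x_j$, and set
\begin{align*}
\tau(x_1 : x_2 : x_3 : y) &= (x_2 : x_3 : x_1 : y), \\
\mu(x_1 : x_2 : x_3 : y) &= (x_1 : x_2 : x_3 : \omega y), \\
\sigma &= \tau \mu.
\end{align*}
Then $\mu$ commutes with $V$ and $\tau$, while conjugation by $\tau$ cyclically permutes the three involutions in $V$. This gives two groups of order twelve,
\[
G = V \times \langle \mu \rangle \qquad \text{and} \qquad A = V \rtimes \langle \tau \rangle \cong \frakA_4.
\]
Both $\tau$ and $\sigma$ descend to the quotient curve $T = V \bs C$, where they keep their names.

\begin{lem}\label{lem:Curve}
With the above notation:
\begin{enumerate}
\item[(a)] The group $G$ acts freely on $C \ssm P$. Each point of $P$ is fixed by exactly one involution in $V$, and the fixed points of each involution form a $G$-orbit of size two.
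\item[(b)] The curve $T$ has genus one.
\item[(c)] On $T$, the automorphism $\tau$ has no fixed point, while $\sigma$ has order three and has a fixed point.
\end{enumerate}
\end{lem}

\begin{proof}
An element of $G$ is a diagonal matrix with entries $(\epsilon_1, \epsilon_2, \epsilon_3, \omega^k)$, where $\epsilon_j = \pm 1$. A point of $C \ssm P$ has no zero coordinate, so it is fixed only if these four entries are equal, in which case they are all $1$. Next, $\mu$ fixes $P$ pointwise. The points $(0 : 1 : \pm i : 0)$ are fixed by the involution with $\epsilon_2 = \epsilon_3 = -1$ and are exchanged by the other two. The other points of $P$ are symmetric, which proves (a). Riemann--Hurwitz now gives $-6 = 4 e(T) - 6$, which proves (b).

The fixed points of $\tau$ on $\bbP^3$ are $(1 : \omega : \omega^2 : 0)$, $(1 : \omega^2 : \omega : 0)$, and the points $(x : x : x : y)$. None of these lies on $C$. The four elements of the coset $V \tau$ are conjugate in $A$, so none of them has a fixed point on $C$. Therefore $\tau$ has no fixed point on $T$. Finally, $\sigma$ cyclically permutes the three $V$-orbits in $P$, satisfies $\sigma^3 = \Id$, and fixes the point $(1 : \omega : \omega^2 : 1)$ of $C$.
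\end{proof}

\subsection{The product action and a surface with twelve cusps}\label{ssec:Product}

Let $V$ act diagonally on $C \times C$. By Lemma \ref{lem:Curve}(a), the points with nontrivial stabilizer are the twelve points of
\[
\Sigma = \big\{ (p, gp)\ :\ p \in P,\ g \in G \big\}.
\]
Each is stabilized by a single involution, which acts on its tangent space by $-\Id$. Let $\beta : X \to C \times C$ be the blowup of $\Sigma$, with exceptional divisor $R$. On $X$ these involutions act as reflections in the components of $R$. Thus
\[
W = V \bs X
\]
is a smooth projective surface, and the quotient map $q : X \to W$ is ramified to order two along $R$ and is \'etale elsewhere. The image of $R$ consists of six disjoint smooth rational curves $F_1, \dots, F_6$. The two projections of $C \times C$ induce morphisms $f_1, f_2 : W \to T$.

For $g \in G$, let $\Delta_g \subset X$ be the proper transform of the graph of $g$. Since $G$ is abelian, the map $C \to \Delta_g$ that lifts $z \mapsto (z, gz)$ is $V$-equivariant. It therefore descends to a section $s_g : T \to W$ of $f_1$, whose image $S_g = q(\Delta_g)$ is a smooth curve of genus one. Set $D = \sum_{g \in G} S_g$.

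\begin{prop}\label{prop:Twelve}
The twelve curves $S_g$ are disjoint, and $(W, D)$ is a ball quotient pair. Moreover, $K_W$ is nef, $c_1^2(W) = c_2(W) = 18$, and $D^2 = -36$.
\end{prop}

\begin{proof}
Suppose that the graphs of distinct $g, h \in G$ meet at $(z, gz)$. Then $h^{-1} g$ fixes $z$, so $z \in P$ and $(z, gz) \in \Sigma$. The graphs are transverse there, because a nontrivial automorphism of finite order cannot have derivative $1$ at a fixed point. Hence the curves $\Delta_g$ are disjoint. Each of them is $V$-invariant, so the curves $S_g$ are also disjoint.

The blowup and ramification formulas give $\beta^* K_{C \times C} + R = K_X = q^* K_W + R$, that is,
\begin{equation}\label{eq:Canonical}
q^* K_W = \beta^* K_{C \times C}.
\end{equation}
Since $K_C$ has degree $6$, the class $K_{C \times C}$ has square $72$ and has degree $12$ on each graph. The maps $q$ and $\Delta_g \to S_g$ both have degree four, so
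\[
K_W^2 = \frac{72}{4} = 18, \qquad K_W \cdot S_g = \frac{12}{4} = 3, \qquad c_2(W) = \frac{36 - 12}{4} + 6 \cdot 2 = 18.
\]
Adjunction gives $S_g^2 = -3$. Thus $D^2 = -36$ and
\[
(K_W + D)^2 = 18 + 2 \cdot 36 - 36 = 54 = 3 c_2(W).
\]

As $K_{C \times C}$ is ample, \eqref{eq:Canonical} shows that $K_W$ has degree zero on the curves $F_j$ and positive degree on every other irreducible curve. In particular, it is nef. Every $F_j$ meets $D$, since every point of $\Sigma$ lies on one of the graphs. Consequently $(K_W + D) \cdot L > 0$ for all irreducible curves $L \not\subset D$, and Theorem \ref{thm:Kobayashi} applies.
\end{proof}

\subsection{From twelve cusps to one}\label{ssec:Twist}

Write the elements of $A$ as $a = v \tau^k$ with $v \in V$ and $k \in \bbZ/3$.

\begin{lem}\label{lem:ActionW}
There is an action of $A$ on $W$ that permutes the twelve curves $S_g$ simply transitively and satisfies
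\[
f_1(a w) = \sigma^k f_1(w), \qquad f_2(a w) = \tau^k f_2(w).
\]
\end{lem}

\begin{proof}
Since $a \mapsto \sigma^k$ is a homomorphism, $a(z, z') = (\sigma^k z, a z')$ defines an action of $A$ on $C \times C$. Both $\sigma^k$ and $a$ conjugate $u \in V$ to $\tau^k u \tau^{-k}$, so this action normalizes the diagonal action of $V$. It therefore preserves $\Sigma$, lifts to $X$, and descends to $W$, where the two formulas are immediate. The element $a$ carries the diagonal to the graph of $a \sigma^{-k} = v \mu^{-k}$. Each element of $G$ has this form for exactly one $a$, so the curves $S_g$ form a single free orbit.
\end{proof}

Use Lemma \ref{lem:Curve}(c) to choose a fixed point of $\sigma$ as the origin of $T$. Then $\sigma$ is an automorphism of order three of the elliptic curve $T$, so $1 + \sigma + \sigma^2 = 0$. Its fixed points are therefore $3$-torsion, and hence it cyclically permutes the three points of order two. Matching these points with the three involutions in $V$ gives an isomorphism $\iota : V \to T[2]$ such that $\iota(\tau v \tau^{-1}) = \sigma \iota(v)$. This identity says that
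\[
a * t = \sigma^k t + \iota(v)
\]
defines an action of $A$ on $T$.

Now consider the fiber product
\begin{equation}\label{eq:BaseChange}
W' = \big\{ (w, t) \in W \times T\ :\ f_1(w) = 2t \big\},
\end{equation}
which is an \'etale cover of $W$ of degree four. The preimage of $S_g$ is the connected curve
\[
S_g' = \big\{ (s_g(2t), t)\ :\ t \in T \big\} \cong T.
\]
Every component of $W'$ maps onto $W$ and so meets this curve, hence $W'$ is connected. If $(w, t) \in W'$, then $f_1(aw) = \sigma^k(2t) = 2(a * t)$. Thus $A$ acts on $W'$ by
\[
a(w, t) = (a w, a * t).
\]
Let $Z = A \bs W'$, and let $E$ be the image of $S_{\Id}'$ in $Z$.

\begin{thm}\label{thm:First}
The surface $Z$ is smooth, $E$ is a smooth connected curve of genus one, and $(Z, E)$ is a ball quotient pair. Moreover, $K_Z$ is nef, $c_1^2(Z) = c_2(Z) = 6$, and $E^2 = -12$.
\end{thm}

\begin{proof}
Let $a = v \tau^k$ be nontrivial. If $k = 0$, then $t \mapsto a * t$ is a nontrivial translation. If $k \neq 0$, then $\tau^k$ has no fixed point on $T$ by Lemma \ref{lem:Curve}(c), so the formula for $f_2$ in Lemma \ref{lem:ActionW} shows that $a$ has no fixed point on $W$. In either case $a$ has no fixed point on $W'$. Thus $Z$ is a smooth projective surface and $W' \to Z$ is \'etale of degree twelve.

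The disjoint curves $S_g'$ are permuted simply transitively by $A$. Therefore $S_{\Id}'$ maps isomorphically onto $E$, and the preimage of $E$ is $\bigcup S_g'$, which is also the preimage of $D$. Apply Lemma \ref{lem:Etale} to the two covers
\[
W \xleftarrow{\ 4 : 1\ } W' \xrightarrow{\ 12 : 1\ } Z.
\]
The remaining claims follow from Proposition \ref{prop:Twelve}, whose numerical invariants are multiplied by $4/12$.
\end{proof}

\section{The proof of Theorem \ref{thm:MainTech}}\label{sec:Covers}

It remains to find covers of $Z$ in which the preimage of $E$ is connected.

\begin{lem}\label{lem:Covers}
For every odd $d \ge 1$ there is a homomorphism $\pi_1(Z) \to \bbZ/d$ whose restriction to $\pi_1(E)$ is surjective.
\end{lem}

\begin{proof}
By Lemma \ref{lem:Curve}(c), the map from $T$ to $B = \langle \tau \rangle \bs T$ is \'etale of degree three, so $B$ has genus one. By Lemma \ref{lem:ActionW}, $f_2$ induces a morphism $Z \to B$. Since $f_2 \circ s_{\Id} = \Id$, its restriction to $E \cong T$ is multiplication by $2$ followed by $T \to B$. This is \'etale of degree twelve, so the image of $\pi_1(E)$ has index twelve in $\pi_1(B) \cong \bbZ^2$. In a suitable basis the image is $n_1 \bbZ \oplus n_2 \bbZ$, where $n_1$ divides $n_2$ and $n_1 n_2 = 12$. Then $n_1^2$ divides $12$, so $n_1$ is prime to $d$. The first coordinate modulo $d$ gives the required homomorphism.
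\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MainTech}]
Let $Z_d \to Z$ be the cyclic \'etale cover of degree $d$ given by Lemma \ref{lem:Covers}. The preimage $E_d$ of $E$ is connected and \'etale over $E$, so it is a smooth curve of genus one. By Theorem \ref{thm:First} and Lemma \ref{lem:Etale}, $(Z_d, E_d)$ is a ball quotient pair with $c_1^2(Z_d) = c_2(Z_d) = 6d$ and $E_d^2 = -12d$. Finally, $K_{Z_d}$ is nef with positive square, so $Z_d$ is minimal and of general type.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Main} and \ref{thm:Bound}]
Since $E_d$ is connected, $Z_d \ssm E_d$ has exactly one cusp. Its volume is $16 \pi^2 d$ by \eqref{eq:Volume}, and its cusp cross-section has Euler number $-E_d^2 = 12d$.
\end{proof}

The base change \eqref{eq:BaseChange} can be varied, which gives the extension mentioned in the introduction.

\begin{prop}\label{prop:Even}
Theorems \ref{thm:Main}, \ref{thm:MainTech}, and \ref{thm:Bound} also hold if $d = 4^\ell m$ with $\ell \ge 1$ and $m$ odd, and if $d = 3n$ with $n \ge 1$.
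\end{prop}

\begin{proof}
In the first case, replace $2t$ by $2^{\ell + 1} t$ in \eqref{eq:BaseChange} and in the description of $S_g'$. Then $W' \to W$ has degree $4^{\ell + 1}$, and the proof of Theorem \ref{thm:First} gives a pair with $c_1^2 = c_2 = 6 \cdot 4^\ell$ and $E^2 = -12 \cdot 4^\ell$. In the proof of Lemma \ref{lem:Covers} the index becomes $3 \cdot 4^{\ell + 1}$, so $n_1$ is a power of two. Now pass to the cyclic cover of degree $m$ as above.

In the second case, let $G$ act on the second factor of $C \times C$. This commutes with the diagonal action of $V$. The induced action on $W$ preserves the fibers of $f_1$ and permutes the curves $S_g$ simply transitively. Since $G \cong \bbZ/2 \times \bbZ/6$ is a quotient of $\bbZ^2$, there are connected \'etale covers $T'' \to T' \to T$ such that $T' \to T$ has degree $n$ and $T'' \to T'$ is Galois with group $G$. The fiber product $W \times_T T''$ along $f_1$ is \'etale of degree $12n$ over $W$, and the preimage of each $S_g$ is a copy of $T''$. The diagonal action of $G$ on this surface is free, because $G$ acts freely on $T''$. As in Theorem \ref{thm:First}, the quotient gives a ball quotient pair with one cusp, nef canonical class, $c_1^2 = c_2 = 18n$, and $E^2 = -36n$.
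\end{proof}

\end{document}
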